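\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sm}{\mathrm S}
\newcommand{\bu}{\mathbf u}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Stability in long range FPUT lattices]{Stability and instability of solitary waves in long range FPUT lattices}
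\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Preamble}
We write $H^k$ for the Sobolev spaces on $\R$ and $E^k$ for their even subspaces. The inner product of $L^2$ or $\ell^2$ is $\ip{f,g}$, and $\ip x:=(1+x^2)^{1/2}$. We set $L^2_1:=\{u:\ip xu\in L^2\}$. With $D:=-i\partial_x$, the Fourier multiplier with symbol $\m(\xi)$ is $\m(D)$. The positive and negative parts of a number $w$ are $w^\pm\ge0$. The letter $C$ denotes a positive constant that does not depend on the long wave parameter $\ep$.

\section{Introduction}
This paper concerns the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice in which every pair of particles may interact:
\be\label{motion}
\ddot u_j=\sum_{m\ge1}\Phi_m'(u_{j+m}-u_j)-\Phi_m'(u_j-u_{j-m}),\qquad j\in\Z.
\ee
The principal example is the generalized Calogero-Moser lattice, $\Phi_m(r)=r^{-a}$. We ask whether the solitary waves of \eqref{motion} survive small disturbances. Here is what is known.
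\begin{itemize}
\item For nearest neighbor forces, Friesecke and Pego \cite{FP} constructed near-sonic solitary waves and proved their stability under exponentially weighted perturbations. Mizumachi \cite{Mi} extended this to all small perturbations of finite energy. High-energy waves are treated in \cite{HM}.
\item For forces of finite range, near-sonic waves were constructed by Herrmann and Mikikits-Leitner \cite{HML}. Akpan and Wright \cite{AW} did the same for a class of infinite range forces that includes $r^{-a}$ with $a>3$.
\item For $r^{-a}$, Ingimarson and Pego found explicit waves when $a=2$ \cite{IP1} and near-sonic waves when $4/3<a<3$ \cite{IP2}. Herrmann, Matthies and Meyer \cite{HMM} obtained waves of finite size for $a>3/2$. Wright \cite{W} justified a long wave approximation over long but finite times.
\item A change in the sign of $dH/dc$, the derivative of energy with respect to speed, is associated with a change in spectral stability \cite{CKVX}. It is shown in \cite{IP2} that this sign is that of $a-3/2$ for near-sonic waves. Whether a transition to instability occurs there is stated in \cite{IP2} as an open problem.
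\end{itemize}
To our knowledge, no nonlinear stability theorem has been available for solitary waves when infinitely many $\Phi_m$ are present. There are two obstacles. A lattice has no conserved momentum associated with continuous translations, so a wave is not a constrained minimizer of the energy. The method of \cite{FP,Mi} avoids this by using exponential weights, but power law forces do not act boundedly on exponentially weighted spaces.

We give a method that needs only polynomial weights. For $\Phi_m(r)=r^{-a}$ it shows that near-sonic solitary waves are
\begin{itemize}
\item orbitally and asymptotically stable in the energy space for every $a\ge2$;
\item stable in the same sense for every $a\in(3/2,2)$ outside a set that can accumulate only at $3/2$;
\item nonlinearly unstable for every $a\in(4/3,3/2)$.
\end{itemize}
Thus the transition at $a=3/2$ does occur. The general statements are Theorems \ref{stable} and \ref{unstable}. They also give stability in the Lennard-Jones chain with all pair interactions. We have not shown that the exceptional set is empty, and we do not decide the case $a=3/2$.

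The proof of stability combines a weighted energy inequality on the lattice with a Liouville theorem for the linearized long wave equation. Arguments of this shape go back to Martel and Merle \cite{MM}, and a lattice energy inequality of this type appears in \cite{Mi}. The pairing of such an inequality with a second, local estimate is used in \cite{KMM,CM}. Those PDE arguments start from orbital stability or from a smallness hypothesis for all time. Here orbital stability has to come out of the same estimate as local decay.

\subsection{The potentials and the dispersion relation}
Fix an equilibrium spacing $r_*$ and put
$$F_m(r):=\Phi_m(m(r_*+r))-\Phi_m(mr_*)-m\Phi_m'(mr_*)r,$$
together with $w_m:=F_m''(0)$ and $b_m:=F_m'''(0)/2$. In the notation of \cite{AW}, $w_m=m^2\alpha_m$ and $b_m=m^3\beta_m$. The following two assumptions hold throughout.

\begin{assumption}\label{A1}
For some $\eta_*,\sigma>0$ the norms $\kappa_m:=\|F_m\|_{C^5[-\eta_*,\eta_*]}$ satisfy $\sum m^\sigma\kappa_m<\infty$. Moreover $b:=\sum b_m\ne0$.
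\end{assumption}

\begin{assumption}\label{A2}
We have $\sum m^2w_m^-<w_1$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\sum m^2|w_m|<\infty$. In this case we put $s:=2$.
\item $m^{1+s}w_m$ has a positive finite limit for some $s\in(1/3,2]$.
\end{enumerate}
\end{assumption}

We decrease $\sigma$ so that $\sigma<\min\{s,1\}$, and also $\sigma<2s-1$ if $s>1/2$. The squared phase speed and the squared speed of sound are
$$\lambda(k):=\sum w_m\sinc^2(mk/2),\qquad c_0^2:=\lambda(0).$$
Since $|\sinc mk|\le|\sinc k|$, we have $\lambda\ge0$. Put $d(k):=c_0^2-\lambda(k)$.

Let $r_{j+1/2}:=u_{j+1}-u_j-r_*$. Let $M_m$ take the mean of $m$ consecutive entries of a sequence and place it at their midpoint. The energy space is $X:=\ell^2(\Z+\frac12)\times\ell^2(\Z)$. For $\bu=(r,\dot u)\in X$ with $\|r\|_\infty<\eta_*$, equation \eqref{motion} is the locally well-posed system
$$\dot\bu=JH'(\bu),\qquad H(\bu):=\frac12\|\dot u\|^2+\sum_m\sum_{l\in\Z+m/2}F_m((M_mr)_l).$$
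Here $J(f,g):=(\nabla g,\nabla f)$ and $(\nabla f)_l:=f_{l+1/2}-f_{l-1/2}$. The operator $J$ is skew.

\subsection{The traveling wave equation and long wave limit}
For small $\ep>0$ we always write
$$\delta:=d(\ep),\qquad h:=\ep m,\qquad c_\ep:=(c_0^2+\delta)^{1/2}.$$
Let $\A_h$ be the mean over the interval $[x-h/2,x+h/2]$. On functions of $x\in\R$, $M_m$ is the centered mean over $m$ points spaced $\ep$ apart, so that $M_m\A_\ep=\A_h$.

For $c^2=c_0^2+\delta\mu$ and $\gamma\in\R$, consider the state
$$\Psi_{c,\gamma}:=\frac\delta b\,(\A_\ep W,\,-cW),\quad\text{evaluated at }x=\ep(\text{site}-\gamma).$$
As in \cite{HML,AW}, $\Psi_{c,ct}$ solves the lattice equations if
\be\label{TW}
(\mu+\D_\ep)W=\N_\ep(W),
\ee
where
$$\D_\ep:=\frac{d(\ep D)}\delta=\frac1\delta\sum w_m(1-\A_h^2),\qquad
\N_\ep(W):=\frac b{\delta^2}\sum\A_h\big[F_m'(a_m)-w_ma_m\big],$$
and $a_m:=\frac\delta b\A_hW$. The limit of \eqref{TW} as $(\ep,\mu)\to(0,1)$ is
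\be\label{GS}
(1+|D|^s)Q=Q^2,\qquad\text{with linearization}\qquad L:=|D|^s+1-2Q.
\ee
We use the following result of Frank and Lenzmann \cite{FL}, with uniqueness in the form given in \cite{FLS}. The case $s=2$ is classical.

\begin{theorem}\label{FL}
For $1/3<s\le2$, equation \eqref{GS} has exactly one even positive solution $Q\in H^{s/2}$ for which $L$ has exactly one negative eigenvalue, counted with multiplicity. It is strictly decreasing in $|x|$, satisfies $Q+|xQ'|\le C\ip x^{-1-s}$, and $\ker L=\operatorname{span}\{Q'\}$.
\end{theorem}

By bootstrapping, $Q\in H^\infty$. The function $Q_\mu(x):=\mu Q(\mu^{1/s}x)$ solves $(\mu+|D|^s)Q_\mu=Q_\mu^2$. Let $Z:=\partial_\mu Q_\mu|_{\mu=1}=Q+xQ'/s$. Integrating \eqref{GS} gives $I:=\int Q=\int Q^2$. Hence
\be\label{Z}
LZ=-Q,\qquad\ip{Z,Q}=\Big(1-\frac1{2s}\Big)I,\qquad\int Z=\Big(1-\frac1s\Big)I.
\ee

\section{Core estimates}
\subsection{Estimates of $\D_\ep$}
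\begin{lemma}\label{symbol}
As $\ep\to0$, the symbol $\D_\ep(\xi)$ tends to $|\xi|^s$ locally uniformly, and $0\le\D_\ep(\xi)\le C\ip\xi^2$. For $\mu$ near $1$, $(\mu+\D_\ep(\xi))^{-1}\to(\mu+|\xi|^s)^{-1}$ uniformly. Every partial sum $\sum_{m\le M}w_m(1-\A_h^2)$ is a nonnegative operator. Finally,
\be\label{moment}
\sum|w_m|\min\{h^2,h^\sigma\}\le C\delta,\qquad\sum_{h>1}w_m^-h^2=o(\delta),
\ee
\be\label{smooth}
\sum_{h\le1}w_m^+\sin^2(h\xi/2)\ge C^{-1}\delta|\xi|^{s/2}\quad\text{for }\pi\le|\xi|\le\pi/\ep.
\ee
\end{lemma}
\begin{proof}
We have $1-\sinc^2(mk/2)=\int_{-1}^1(1-|y|)(1-\cos mky)\,dy$. This is at most $m^2(1-\sinc^2(k/2))$. By Assumption \ref{A2} the negative terms are therefore dominated by the term $m=1$. So each partial sum of $d(k)$ is comparable to the corresponding partial sum of $\sum|w_m|\min\{1,m^2k^2\}$.

Let $\Delta(k):=k^2$ in case (i). In case (ii) let $\Delta(k):=|k|^s$ if $s<2$ and $\Delta(k):=k^2\log(4/|k|)$ if $s=2$. Dominated convergence in case (i), and comparison with an integral in case (ii), show that $d(k)/\Delta(k)$ has a positive finite limit as $k\to0$. They also give \eqref{moment} and
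$$k^2\sum_{m\le\pi/|k|}m^2w_m^+\ge C^{-1}\Delta(k),\qquad0<|k|\le\pi.$$
In every case $\Delta(\ep\xi)\ge C^{-1}|\xi|^{s/2}\Delta(\ep)$ for $\pi\le|\xi|\le\pi/\ep$, and \eqref{smooth} follows. Since $d(k)\ge C^{-1}$ for $|k|\ge\pi$, we also get $\D_\ep(\xi)\ge C^{-1}\min\{|\xi|^{s/2},\delta^{-1}\}$ for $|\xi|\ge\pi$. The remaining claims follow at once.
\end{proof}

\subsection{Estimates of averages}
Put $\iota:=\sigma/5$ and $\rho_k(x):=\ip x^{-1-k\iota}$ for $k=1,2,3$. Call a weight $\rho$ \emph{admissible} if
$$C^{-1}\rho_3\le\rho\le C\ip x^{-1},\qquad|\rho'|+|\rho''|\le C\ip x^{-1}\rho.$$
An \emph{$h$-average} is convolution with a probability measure on $[-2h,2h]$ that gives each unit interval mass at most $C/(1+h)$. The operators $\A_h$, $\A_{2h}$ and $M_m$ are $h$-averages. So are all the compositions of these with each other, with $\A_\ep$, and with shifts by $\pm h/2$ that occur below.

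\begin{lemma}\label{avg}
If $\rho$ is admissible, $\mathcal M$ is an $h$-average and $R\ge1$, then
$$\mathcal M[\rho(\cdot/R)]\le C(1+h/R)^{4\iota}\rho(\cdot/R).$$
\end{lemma}
\begin{proof}
By scaling we may take $R=1$. If $h\le1$ or $|x|\ge4h$, then $\rho$ is comparable to $\rho(x)$ on $[x-2h,x+2h]$. Otherwise $\mathcal M\rho(x)\le Ch^{-1}\log(2+h)$, while $\rho(x)\ge C^{-1}h^{-1-3\iota}$.
\end{proof}

We will use Lemma \ref{avg} with $(M_mq)^2\le M_m(q^2)$ and the symmetry of $M_m$ to move weights from bonds to sites. The resulting factors are summable against $\kappa_m$.

\subsection{Estimates of the profile}
The existence part of the next result follows \cite{HML,IP2,AW}. We include the argument because we need it under our assumptions.

\begin{proposition}\label{waves}
For $(\ep,\mu)$ near $(0,1)$, equation \eqref{TW} has a unique solution $W$ in a fixed small ball about $Q$ in $E^1$. It is $C^1$ in $\mu$ with values in $E^2$, and $(W,\partial_\mu W)\to(Q,Z)$ in $H^2$ as $(\ep,\mu)\to(0,1)$. Moreover
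\be\label{decay}
|W|+|W'|\le C\rho_3.
\ee
\end{proposition}
\begin{proof}
On bounded subsets of $H^k$, $k=1,2$, we have $\N_\ep(W)=\sum(b_m/b)\A_h(\A_hW)^2+O(\delta)$. The derivative of the remainder is also $O(\delta)$, and $\N_\ep'$ is uniformly Lipschitz. Let $\m$ be continuous and vanish at infinity. As $h\to0$, $\m(D)(\A_h-1)\to0$ in norm. Also $\m(D)Q$ is compact on $H^k$, and the self-adjoint operators $\A_h$ tend strongly to $1$. Dominated convergence in $m$ gives
\be\label{norm}
\m(D)\N_\ep'(W)\to\m(D)\,2Q\quad\text{in operator norm as }\ep\to0,\ W\to Q.
\ee
Thus $W\mapsto W-(\mu+\D_\ep)^{-1}\N_\ep(W)$ is small at $Q$, and its derivative there tends to $(1+|D|^s)^{-1}L$. This operator is invertible on $E^k$. The contraction mapping principle gives every claim except \eqref{decay}.

Suppose that $\|f\|_{L^2}\le C$ and
\be\label{lin}
|(\mu+\D_\ep)f|\le C\sum\kappa_m\A_h\big(|\A_hW|\,\A_h|f|\big)+g,\qquad\|g\|_{L^2(x-1,x+1)}\le C\rho_3(x).
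\ee
We claim that $\|f\|_{L^2(x-1,x+1)}\le C\rho_3(x)$. For $R\ge1$ and $\vartheta>0$ put $\varpi:=\rho_3(\cdot/R)+\vartheta$. Let $\Gamma$ be the maximum of $\|f\|_{L^2(x-R,x+R)}/\varpi(x)$, attained at $x_0$, and let $I_0:=(x_0-3R,x_0+3R)$. Minkowski's inequality and Lemma \ref{avg} give
$$\|\A_h^2|f|\|_{L^2(I_0)}\le C(1+h/R)^{\sigma}\,\Gamma\varpi(x_0).$$
Let $0\le\chi\le1$ equal $1$ within distance $R$ of $x_0$, vanish beyond distance $2R$, and satisfy $|\chi'|\le1/R$. For $h\le R$, symmetrizing the kernel of $\A_h^2$ gives
$$\big|\ip{(1-\A_h^2)f,\chi^2f}-\ip{(1-\A_h^2)\chi f,\chi f}\big|\le(h/R)^2\|f\|^2_{L^2(I_0)}.$$
Pair $(\mu+\D_\ep)f$ with $\chi^2f$. Use the nonnegativity in Lemma \ref{symbol} for the terms $h\le R$, and estimate the terms $h>R$ directly. By \eqref{moment} and \eqref{lin},
$$\mu\Gamma^2\varpi(x_0)^2\le C\Gamma^2\varpi(x_0)^2\Big(R^{-\sigma}+\sup_{I_0}|W|+\sum_{m>1/\ep}m^\sigma\kappa_m\Big)+C_R\Gamma\varpi(x_0)^2.$$
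Fix $R$ large and take $(\ep,\mu)$ near $(0,1)$. Since $W$ is uniformly close to $Q$, the first term on the right can be absorbed unless $|x_0|\le C$. In either case $\Gamma\le C$, uniformly in $\vartheta$. This proves the claim.

The functions $f=W$ and $f=W'$ satisfy \eqref{lin} with $g=0$. Then $f=W''$ satisfies it with $g=C\sum\kappa_m\A_h^2|W'|$. Sobolev embedding gives \eqref{decay}.
\end{proof}

By local uniqueness, these are the waves of \cite{AW} and the ground state waves of \cite{IP2} whenever their hypotheses and ours both hold.

The energy $H(\Psi_{c,\gamma})$ does not depend on $\gamma$, because it is conserved. Average it over $\gamma\in[0,1]$, differentiate in $c$ and use \eqref{TW}. The result is
\be\label{dHdc}
\frac d{dc}H(\Psi_{c,\gamma})=\frac\delta{\ep b^2}\Big(4c^3\ip{W,\partial_\mu W}+c\delta\|W\|^2\Big).
\ee
By \eqref{Z} this is positive for $s>1/2$ and $(\ep,\mu)$ near $(0,1)$.

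\section{The linearized long wave equation}
In this section $s>1/2$. Then $\ip{LZ,Z}<0$, and $Q^\perp$ is the $L$-orthogonal complement of $Z$. Since $L$ has only one negative eigenvalue, $L\ge0$ on $Q^\perp$. If $f\perp Q$ and $\ip{Lf,f}=0$, then $Lf$ is a multiple of $Q$, and so $f$ is a multiple of $Q'$. Splitting a general $f$ along $Z$ and $Q^\perp$ gives
\be\label{Lpos}
\ip{Lf,f}\ge-|\ip{f,Q}|^2/\ip{Z,Q}.
\ee

Suppose that $\partial_xLf=zf$ with $z\ne0$ and $0\ne f\in L^2$. Then $f\in H^\infty$ by bootstrapping, and $f\perp Q$ because $LQ'=0$. Hence
\be\label{Krein}
\ip{Lf,f}>0.
\ee
Since $z\ip{f,Lf}=\ip{\partial_xLf,Lf}$ is imaginary, so is $z$. In the same way, eigenfunctions with different nonzero eigenvalues are $L$-orthogonal. By \eqref{Krein} and separability, there are at most countably many eigenvalues.

\begin{definition}
The \emph{exceptional set} $\E$ consists of those $s\in(1/2,2]$ for which $\partial_xL$ has a nonzero eigenvalue on $L^2$. It does not depend on the lattice.
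\end{definition}

\subsection{Outgoing solutions}
Let $\mathcal O$ be the space of functions with
$$\int_\R\rho_1|f|^2+\int_0^\infty\ip x^{-1}|f|^2<\infty.$$
It contains $L^2$ but no plane wave. The choice of $\sigma$ ensures that $Qf\in L^2_1$ for $f\in\mathcal O$. Equations for $f\in\mathcal O$ are understood weakly. They can be tested against any $g$ whose Fourier transform is compactly supported and in $H^1$, because $\hat f\in H^{-1}$ and $|\xi|^s\in H^1_{\rm loc}$.

Each $\omega>0$ can be written uniquely as $\omega=(1+\mu)\mu^{-1-1/s}$ with $\mu>0$. Replacing $f$ by $f(\mu^{1/s}\cdot)$ turns $\partial_xLf=i\omega f$ into
\be\label{res}
\big[\partial_x(|D|^s+\mu)-i(1+\mu)\big]f=\partial_xu,\qquad u=2Q_\mu f.
\ee
The symbol on the left has one real zero, a simple one at $\xi=1$. Write
$$\frac\xi{\xi(|\xi|^s+\mu)-1-\mu}=\frac{r_0}{\xi-1}+\m_{s,\mu}(\xi),\qquad r_0:=\frac1{1+s+\mu}.$$
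Then $\m_{s,\mu}$ is real and bounded by $C\ip\xi^{-\min\{s,1\}}$. For $u\in L^2_1$ define
$$Gu:=\m_{s,\mu}(D)u-ir_0\int_x^\infty e^{i(x-y)}u(y)\,dy.$$
This function is bounded and uniformly H\"older continuous. The next lemma is a form of Agmon's argument \cite{Ag}.

\begin{lemma}\label{agmon}
A function $f\in\mathcal O$ solves \eqref{res} if and only if $f=Gu$ with $u\in L^2_1$ and $u=2Q_\mu Gu$. In that case $\int e^{-iy}u\,dy=0$ and $f\in L^2$.
\end{lemma}
\begin{proof}
For any $u\in L^2_1$, the function $Gu$ solves the first equation in \eqref{res}. It lies in $L^2(0,\infty)$ by Hardy's inequality, hence in $\mathcal O$. The Fourier transform of a homogeneous solution in $\mathcal O$ annihilates every test function that vanishes at $\xi=1$. Such a solution is a multiple of $e^{ix}$, so it is zero. This proves the equivalence.

Now $\ip{Gu,u}=2\int Q_\mu|f|^2$ is real, whereas direct computation gives
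$$\operatorname{Im}\ip{Gu,u}=-\frac{r_0}2\Big|\int e^{-iy}u\,dy\Big|^2.$$
So this integral vanishes, and Hardy's inequality applies on $(-\infty,0)$ as well.
\end{proof}

Fix a real function $g_0\in C_c^\infty$ with $\ip{Q',g_0}\ne0$.

\begin{proposition}\label{liouville}
Let $s\in(1/2,2]\setminus\E$ and $z,\beta\in{\bf C}$. If $f\in\mathcal O$ satisfies
$$zf=\partial_xLf+\beta Q',\qquad\ip{f,Q}=\ip{f,g_0}=0,$$
then $f=0$.
\end{proposition}
\begin{proof}
If $z\ne0$, then $f_1:=f-\beta Q'/z$ satisfies $zf_1=\partial_xLf_1$. When $\operatorname{Re}z\ne0$, division by $z-i\xi(1+|\xi|^s)$ shows that $f_1\in L^2$. When $z$ is imaginary, Lemma \ref{agmon} shows the same, after a complex conjugation if needed. Since $s\notin\E$, we get $f_1=0$.

If $z=0$, then $f_1:=f-\beta Z$ satisfies $\partial_xLf_1=0$. So $f_1-2(1+|D|^s)^{-1}Qf_1$ is a constant. This constant lies in $\mathcal O$ and therefore vanishes. Thus $f_1\in\ker L$, and $\ip{f,Q}=0$ forces $\beta=0$.

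In both cases $f$ is a multiple of $Q'$, and $\ip{f,g_0}=0$ gives $f=0$.
\end{proof}

\subsection{The exceptional set}
We use the dual virial identity of Martel \cite{Ma}, with the weight $x$ that Kenig and Martel \cite{KM} used for $s=1$. Virial identities are also used to exclude imaginary eigenvalues in \cite{CM}.

\begin{proposition}\label{exc}
The set $\E$ is contained in $(1/2,1)$ and has no accumulation point in $(1/2,1]$.
\end{proposition}
\begin{proof}
\emph{Step 1: the virial identity.} Let $\partial_xLf=i\omega f$ with $\omega>0$ and $0\ne f\in L^2$. Then $Y:=Lf$ is a nonzero element of $H^\infty$ with $LY'=i\omega Y$ and $\ip{Y,Z}=0$. Thus $\operatorname{Re}\ip{LY',R\sin(x/R)Y}=0$ for every $R$. The commutator of $\partial_x|D|^s$ with $R\sin(x/R)$ is given by difference quotients of the symbol. Letting $R\to\infty$ therefore gives
\be\label{vir}
(1+s)\||D|^{s/2}Y\|^2+\|Y\|^2=2\int(xQ)'|Y|^2.
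\ee

\emph{Step 2: the case $s\ge1$.} Put $\theta:=(1+s)^{1/s}$ and $Q_*(x):=Q(x/\theta)$. The operator $L_*:=(1+s)|D|^s+1-2Q_*$ is a dilation of $L$. Let
$$B:=Q_*-Z=(Q_*-Q)-xQ'/s.$$
This is positive for $x\ne0$. Since $s\ge1$, we have $Q_*-(xQ)'\ge B$. Also $\ip{Y,Q_*}=\ip{Y,B}$. So \eqref{vir} and the dilated form of \eqref{Lpos} give
$$0\ge\ip{L_*Y,Y}+2\int B|Y|^2\ge-\frac{|\ip{Y,B}|^2}{\theta(1-\frac1{2s})I}+2\int B|Y|^2.$$
By \eqref{Z}, $\int B=(\theta-1+1/s)I$. As $Y$ is not constant, the Cauchy-Schwarz inequality is strict, and we obtain $\theta-1+1/s>\theta(2-1/s)$. This says that $(\theta+1)(1-1/s)<0$, which is false. Hence $\E\cap[1,2]=\emptyset$.

\emph{Step 3: analyticity.} Fix $s_0\in(1/2,1]$, $\mu_0>0$ and $s'\in(1/2,s_0)$. The space $\mathcal Y:=E^1\cap L^2_1$ is a Banach algebra containing $Q_{\mu_0}$. For complex $(s,\mu)$ near $(s_0,\mu_0)$, the symbol $(\mu+|\xi|^s)^{-1}$ is bounded and its derivative is in $L^2$. It therefore defines a holomorphic family of operators on $\mathcal Y$. The operator $(\mu+|D|^s)^{-1}Q_\mu$ is compact on $\mathcal Y$. By Theorem \ref{FL} and the implicit function theorem, $Q_{\mu_0}$ extends to a holomorphic family of solutions in $\mathcal Y$.

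For real parameters these solutions are positive, because $(\mu+|D|^s)^{-1}$ has a positive kernel. Their linearizations keep the zero eigenvalue, by translation invariance, and so keep exactly one negative eigenvalue. By uniqueness they are the functions $Q_\mu$.

The symbol $\m_{s,\mu}$ is holomorphic with values in $\ip\xi^{-s'}L^\infty$. Hence
$$T(s,\mu):=1-2Q_\mu G$$
is holomorphic on $L^2_1$. By the Arzel\`a-Ascoli theorem it is a compact perturbation of the identity. By Lemma \ref{agmon}, a real $s$ lies in $\E$ exactly when $T(s,\mu)$ has a kernel for some $\mu>0$.

\emph{Step 4: compactness.} Let $s_n\in\E$ tend to $s_0\in(1/2,1]$, with $s_n\ne s_0$. Take corresponding $\omega_n$ and $Y_n$, with $\|Y_n\|=1$. By Step 3, the functions $(xQ)'=sZ+(1-s)Q$ converge uniformly to a function that vanishes at infinity. By \eqref{vir}, $Y_n$ is bounded in $H^{1/4}$, and a subsequence has a nonzero weak limit $Y\perp Z$. Testing $LY_n'=i\omega_nY_n$ against a fixed function shows that $\omega_n$ is bounded. If $\omega_n\to0$, then $LY'=0$ and $Y$ is a multiple of $Q$, contradicting $\ip{Z,Q}\ne0$. So along a subsequence the corresponding $\mu_n$ tend to some $\mu_0>0$.

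\emph{Step 5: continuation.} Near $(s_0,\mu_0)$, Lyapunov-Schmidt reduction replaces $T$ by a holomorphic square matrix. Its determinant does not vanish identically on $s=s_0$, because there are only countably many eigenvalues. By the Weierstrass and Puiseux theorems, its zero set is a finite union of curves with injective holomorphic parametrizations $t\mapsto(s_0+t^k,\mu(t))$. One curve contains infinitely many of the points $(s_n,\mu_n)$. After rotating $t$, we have $s(t)=s_0\pm t^k$, and infinitely many of these points have $t>0$. By the identity theorem, $\mu(t)$ is real for all real $t$.

Along this curve the reduced matrix is singular. So there is a holomorphic $u(t)\in\ker T(s(t),\mu(t))$, and after dividing by a power of $t$ we have $u(0)\ne0$. For real $t$, undoing the dilation in $Gu(t)$ gives an eigenfunction $f_t$ of $\partial_xL$ with exponent $s(t)$. Since $\int e^{-iy}u(t)\,dy=0$, Hardy's inequality shows that $f_t\to f_0$ in $H^{s'}$ as $t\to0$.

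If $k$ were even, then $s(t)=s(-t)$ and $\mu(t)\ne\mu(-t)$ for $t\ne0$. Thus $\ip{Lf_t,f_{-t}}=0$. In the limit $\ip{Lf_0,f_0}=0$, contradicting \eqref{Krein}. (This is Rellich's argument from analytic perturbation theory.) So $k$ is odd, and $\E$ contains a neighborhood of $s_0$.

If $\E$ had accumulation points in $(1/2,1]$, we could apply this to the largest one. That contradicts either its maximality or Step 2.
\end{proof}

\section{Stable solitary waves}
Let $s\in(1/2,2]\setminus\E$. We follow a solution near the wave of speed $c_\ep$ by writing
$$\bu(t)=\Psi_{c(t),\gamma(t)}+v(t),\qquad v=(q,p).$$
Functions of $x$ are evaluated on the lattice at $x=\ep(\text{site}-\gamma)$. We write $\Sm[f]$ for $\ep$ times the sum of $f$ over its sites. For a bond of length $m$, the values of $p$ at its right and left ends are $p_m^R$ and $p_m^L$, and their mean is $\bar p_m$. The same notation applies to weights. Put
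$$q_m:=M_mq,\qquad f_m:=F_m'(a_m+q_m)-F_m'(a_m).$$
Let $P(x)$ be the step function equal to $p_j$ on the interval of length $\ep$ centered at $\ep(j-\gamma)$.

Fix a smooth nondecreasing $\chi_+$ equal to $0$ for $x\le-1$ and to $1$ for $x\ge0$. For $\Lambda\ge1$ the weights
$$\psi^\Lambda(x):=\rho_1(x)+\chi_+(x)\ip x^{-1}\ip{x/\Lambda}^{-\iota}$$
are admissible, uniformly in $\Lambda$. Set $\psi:=\psi^\Lambda(\cdot/R)$ and $\varphi(x):=\int_{-\infty}^x\psi$. The number $R$ is fixed in Lemma \ref{energy}, independently of $\ep$ and $\Lambda$. Then
\be\label{phi}
\varphi(x)\le C\log(2+\min\{|x|,\Lambda\}).
\ee
The two quantities that we track are $N:=\Sm[\rho_2v^2]$ and
$$\K:=\Sm[\psi v^2]+\frac1\delta\Sm[\psi(c_0q+\bar p_1)^2]+\frac1\delta\sum_{h\le1}w_m^+\Sm[\psi(p_m^R-p_m^L)^2].$$
Here $\Sm[\psi v^2]$ means $\Sm[\psi q^2]+\Sm[\psi p^2]$. Clearly $N\le\K$. The slow time is $\tau:=\ep\delta t/(2c_0)$, and a dot always means $d/dt$.

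Constants $C$ do not depend on $\ep$ or $\Lambda$, while constants $C_\ep$ may depend on both. We work in the tube
\be\label{tube}
\|v\|_X+|c-c_\ep|\le\eta.
\ee
Here $\eta=\eta(\ep,\Lambda)$ is so small that $C_\ep\eta\le\ep\delta$ for each of the finitely many constants $C_\ep$ below. The symbol $o(1)$ denotes a quantity that tends to zero with $\ep$, uniformly in $\Lambda$ and in the tube. It may depend on a test function.

\subsection{Modulation}
For real $g\in C_c^\infty$ define
$$\ell_g(v):=\Sm[p\,\A_\ep g]-c_\ep\Sm[qg].$$
We determine $c$ and $\gamma$ by requiring that
\be\label{orth}
\ip{v,H'(\Psi_{c,\gamma})}=0,\qquad\ell_{g_0}(v)=0.
\ee
By Proposition \ref{waves},
\be\label{lgamma}
\ell_g(\partial_\gamma\Psi)=\frac{\ep\delta}b\big(2c_0\ip{Q',g}+o(1)\big).
\ee
Also $\ip{\partial_\gamma\Psi,H'(\Psi)}=0$. By \eqref{dHdc}, the Jacobian of \eqref{orth} in $(c,\gamma)$ at $v=0$ is triangular and invertible, uniformly in $\gamma$. So the implicit function theorem gives $C^1$ functions $c(t)$ and $\gamma(t)$ for as long as \eqref{tube} holds. Since $c\,\partial_\gamma\Psi=JH'(\Psi)$,
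\be\label{veq}
\dot v=\Big(\nabla p,\ \nabla\sum M_mf_m\Big)+\mathbf g,\qquad\mathbf g:=-(\dot\gamma-c)\partial_\gamma\Psi-\dot c\,\partial_c\Psi.
\ee
Put $\beta:=-2c_0^2(\dot\gamma-c)/b$.

\begin{lemma}\label{mod}
In the tube, $|\beta|\le CN^{1/2}$ and $|\dot c|\le C_\ep N$. For each real $g\in C_c^\infty$,
\be\label{limit}
\begin{split}
\ell_g(v)&=2\ip{P,g}+o(1)\K^{1/2},\\
\frac d{d\tau}\ell_g(v)&=-2\ip{P,Lg'}+2\beta\ip{Q',g}+o(1)\K^{1/2}.
\end{split}
\ee
Moreover $|\ip{P,Q}|+|\ip{P,g_0}|=o(1)\K^{1/2}$.
\end{lemma}
\begin{proof}
Differentiating the first condition in \eqref{orth} gives
\begin{multline*}
\dot c\Big(\frac{d}{dc}H(\Psi)-\ip{v,H''(\Psi)\partial_c\Psi}\Big)=(\dot\gamma-c)\ip{v,H''(\Psi)\partial_\gamma\Psi}\\
-c\ip{H'(\Psi+v)-H'(\Psi)-H''(\Psi)v,\ \partial_\gamma\Psi}.
\end{multline*}
By \eqref{decay} and Lemma \ref{avg}, this implies
\be\label{cdot}
|\dot c|\le C_\ep(N+|\beta|N^{1/2}).
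\ee
Next, \eqref{veq} and summation by parts give
$$\frac d{dt}\ell_g(v)=\ep(c_\ep-\dot\gamma)\Sm[p\A_\ep g']+\ep c_\ep\dot\gamma\,\Sm[qg']-\ep\sum\Sm[f_m\A_h\A_\ep g']+\ell_g(\mathbf g).$$
Insert $f_m=F_m''(a_m)q_m+O(\kappa_mq_m^2)$ and use $M_m\A_\ep=\A_h$. With $\dot\gamma$ replaced by $c_\ep$, the part linear in $v$ is $\ep\delta\,\Sm[qk_\ep]$, where
$$k_\ep:=(1+\D_\ep)g'-\frac1\delta\sum M_m\big[(F_m''(a_m)-w_m)\A_h\A_\ep g'\big].$$
We have $|k_\ep|\le C\rho_3$. This follows from Taylor's theorem for $h\le1$, Lemma \ref{avg} for $h>1$, and \eqref{moment}. Also $k_\ep\to Lg'$ uniformly, by Lemma \ref{symbol} and Proposition \ref{waves}. Hence $k_\ep=Lg'+o(1)\rho_2$. The terms that involve $\dot\gamma-c_\ep$ times $v$, or $\dot c$, or $q_m^2$ are $O(C_\ep\eta)(N^{1/2}+|\beta|)$. With \eqref{lgamma} we obtain
$$\frac d{d\tau}\ell_g(v)=2c_0\Sm[qLg']+2\beta\ip{Q',g}+o(1)(N^{1/2}+|\beta|).$$
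Taking $g=g_0$ gives the bound on $\beta$, and then \eqref{cdot} gives the bound on $\dot c$.

Let $k$ be a fixed continuous function with $|k|\le C\rho_2$. The second term of $\K$ allows us to replace $c_0q$ by $-\bar p_1$, so
$$c_0\Sm[qk]=-\ip{P,k}+o(1)\K^{1/2}.$$
This proves \eqref{limit} and the estimate of $\ip{P,g_0}$. Finally, by \eqref{decay} and Lemma \ref{avg}, $(b/\delta)H'(\Psi)=(c_0^2Q,-c_0Q)+o(1)\rho_2$. So \eqref{orth} gives the estimate of $\ip{P,Q}$.
\end{proof}

\subsection{Estimates of the weighted energy}
Let $\F_m:=F_m(a_m+q_m)-F_m(a_m)-F_m'(a_m)q_m$, and define
$$E:=\frac12\Sm[\varphi p^2]+\sum\Sm[\bar\varphi_m\F_m].$$

\begin{lemma}\label{energy}
There is $R\ge1$ such that, for small $\ep$ and in the tube, $E$ is comparable to $\Sm[\varphi v^2]$ and
$$\frac{dE}{d\tau}+C^{-1}\K\le CN.$$
The comparability and the bound $dE/d\tau\le CN$ also hold in two other cases:
\begin{enumerate}[(a)]
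\item $\varphi$ is replaced by $1$;
\item $\Lambda=1$ and $\varphi$ is evaluated at $\ep(\text{site}-c_1t-y_0)$, where $c_1:=(c_0^2+\delta/4)^{1/2}$. The constants are uniform in $y_0\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating the bound of Lemma \ref{avg} for $\psi$ gives $M_m\bar\varphi_m\le Cm^\sigma\varphi$. For fixed $m$, $M_m\bar\varphi_m/\varphi\to1$ uniformly as $\ep\to0$. Since $\F_m=(w_m/2+O(\delta\kappa_m))q_m^2$ and $\sum w_m^-<w_1$, the comparability follows.

\emph{The energy identity.} In the main case put $c_1:=\dot\gamma$. Then $\delta/4\le c_1^2-c_0^2\le2\delta$ both there and in case (b). A bond contributes the flux
$$\frac{f_m}m\Big[\bar\varphi_m(p_m^R-p_m^L)+\varphi_m^Lp_m^L-\varphi_m^Rp_m^R\Big]=-\ep(\A_h\psi)f_m\bar p_m.$$
So \eqref{veq}, with $\mathbf g=(\mathbf g^q,\mathbf g^p)$, gives $\dot E=-\ep V+U$, where
\begin{align*}
V&:=\frac{c_1}2\Sm[\psi p^2]+\sum\Sm\big[c_1\bar\psi_m\F_m+(\A_h\psi)f_m\bar p_m\big],\\
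U&:=\Sm[\varphi p\,\mathbf g^p]+\sum\Sm\big[\bar\varphi_m\big(f_mM_m\mathbf g^q+(f_m-F_m''(a_m)q_m)\dot a_m\big)\big].
\end{align*}
In case (a), $V=0$.

The terms of $U$ that contain $\dot c$ are $O(C_\ep\eta N)$. Each of the others contains a factor $\ep\delta W'$ or $\ep\delta\A_hW'$. By \eqref{phi} and \eqref{decay},
$$\bar\varphi_m\A_h|W'|\le C\log(2+h)\,\A_h\rho_2.$$
Lemma \ref{avg} and $|\beta|\le CN^{1/2}$ now give $|U|\le C\ep\delta N$.

Let $V_0$ be $V$ with $\F_m$ and $f_m$ replaced by $w_mq_m^2/2$ and $w_mq_m$. Since $|a_m|\le C\delta\A_h\rho_3$ and $|q_m|\le\eta$, Lemma \ref{avg} gives
$$|V-V_0|\le C\delta N+C\eta\,\Sm[\psi v^2].$$

\emph{The quadratic part.} Put
$$X_m:=c_1q_m+\bar p_m,\qquad Y_m:=\tfrac12(p_m^R-p_m^L),\qquad e_m:=X_m^2+Y_m^2.$$
Completing the square gives the identity
\be\label{square}
\begin{split}
2c_1V_0={}&\sum w_m\Sm[(\A_h\psi)e_m]+(c_1^2-c_0^2)\Sm[\psi p^2]\\
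&+\sum w_m\Sm\big[(\psi-\A_{2h}\psi)p^2+c_1^2(\bar\psi_m-\A_h\psi)q_m^2\big].
\end{split}
\ee
By Taylor's theorem for $h\le R$ and Lemma \ref{avg} for $h>R$,
$$|\psi-\A_{2h}\psi|+M_m|\bar\psi_m-\A_h\psi|\le CR^{-\sigma}\min\{h^2,h^\sigma\}\,\psi.$$
By \eqref{moment}, the second line of \eqref{square} is at most $CR^{-\sigma}\delta\,\Sm[\psi v^2]$ in absolute value. Here $C$ does not depend on $R$.

It remains to treat the terms with $w_m<0$ in the first line. For the bond with midpoint $l$, summing over the unit bonds $i$ that it contains gives
$$X_m=\frac1m\sum_i\big(X_1(i)+2(i-l)Y_1(i)\big),\qquad Y_m=\sum_iY_1(i).$$
The two coefficient vectors are orthogonal. Their squared lengths are $(m^2+2)/(3m)$ and $m$. Hence $e_m\le m^2M_me_1$, and
$$\sum_{h\le1}w_m^-\Sm[(\A_h\psi)e_m]\le(1+C/R)\Big(\sum m^2w_m^-\Big)\Sm[(\A_\ep\psi)e_1].$$
For large $R$, Assumption \ref{A2} shows that this is at most a fixed fraction of the term $m=1$. The terms with $w_m<0$ and $h>1$ total $o(\delta)\Sm[\psi v^2]$, by Lemma \ref{avg} and \eqref{moment}.

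Finally, $q^2\le C(X_1^2+\bar p_1^2)$ and $|c_1-c_0|\le C\delta$. Fixing $R$ large and then taking $\ep$ small, we get $V\ge C^{-1}\delta\K-C\delta N$. In case (b) the same argument gives $V\ge-C\delta N$. Since $dE/d\tau=2c_0\dot E/(\ep\delta)$, the lemma follows.
\end{proof}

The last term in $\K$ provides compactness.

\begin{lemma}\label{finite}
For each $\vartheta>0$ there are real $g_1,\dots,g_k\in C_c^\infty$, independent of $\ep$ and $\Lambda$, such that
$$N\le(\vartheta+o(1))\K+\sum_{i=1}^k\ip{P,g_i}^2.$$
\end{lemma}
\begin{proof}
We have $N\le C\Sm[\rho_2p^2]+C\delta\K$, and $\rho_2/\psi\to0$ at infinity. So it suffices to estimate $\Sm[y^2]$, where $y:=\chi p$ and $\chi\in C_c^\infty$ is a fixed cutoff. By \eqref{moment},
$$\sum_{h\le1}w_m^+\Sm[(y_m^R-y_m^L)^2]\le C_\chi\delta\K.$$
Let $\hat y(\xi):=\Sm[ye^{-i\xi x}]$, so that $2\pi\Sm[y^2]=\int_{|\xi|\le\pi/\ep}|\hat y|^2$. By \eqref{smooth}, the frequencies $|\xi|\ge\xi_1$ contribute at most $C_\chi\xi_1^{-s/2}\K$. On $|\xi|\le\xi_1$, the function $\hat y$ has Lipschitz constant at most $C_\chi\K^{1/2}$, and
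$$\hat y(\xi)=\ip{P,\chi e^{i\xi x}}+o(1)\K^{1/2}.$$
Choose $\xi_1$ large and sample $\hat y$ on a sufficiently fine finite grid. The $g_i$ are multiples of the resulting functions $\chi\cos\xi x$ and $\chi\sin\xi x$.
\end{proof}

\subsection{Local decay}
Put $\mathcal I(\tau):=\Sm[v(0)^2]+\int_0^\tau N$. By Lemma \ref{energy}(a) and Lemma \ref{mod}, in the tube we have
\be\label{boot}
N\le\Sm[v^2]\le C\mathcal I,\qquad|c-c(0)|\le C_\ep\mathcal I,\qquad\frac{d\mathcal I}{d\tau}\le C\mathcal I.
\ee
So everything depends on bounding $\int N$.

\begin{proposition}\label{local}
There is $K$ such that the following holds for all small $\ep$. If $\|v(0)\|+|c(0)-c_\ep|$ is small enough, depending on $\ep$, then the solution stays in the tube with $\Lambda=1$ for all $t\ge0$, and
$$\int_0^\infty N\,d\tau\le K\,\Sm[v(0)^2].$$
\end{proposition}
\begin{proof}
Suppose not. By \eqref{boot}, for each $n$ there are $\ep_n<1/n$ and solutions with arbitrarily small initial perturbation such that
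$$\int_0^{T}N\,d\tau=n\,\Sm[v(0)^2]>0$$
for some finite $T$. Take $\Lambda=n$ and $T':=T+n^2$. By \eqref{boot}, we can choose the perturbation so small that the solution stays in the tube for this $\Lambda$ up to time $T'$. We mostly suppress the index $n$, and we pass to subsequences freely.

\emph{Step 1: a weight in time.} Put
$$\nu(\tau):=(\tau-T)^+/n,\qquad\zeta(\tau):=\exp\Big(-\int_0^\tau\nu\Big).$$
The estimates of Lemmas \ref{mod}--\ref{finite} are homogeneous. We may therefore divide $v$ and $\beta$ by a constant, and $E$ by its square, so that $\int_0^{T'}\zeta^2N=1$. Then $\Sm[v(0)^2]\le1/n$ and $\mathcal I(T)\le2$. Also $\zeta(T')^2=e^{-n^3}$, while $\mathcal I(T')\le2e^{Cn^2}$. Hence
\be\label{ends}
\zeta^2N\to0\quad\text{at }\tau=0\text{ and at }\tau=T'.
\ee
By \eqref{phi}, $E(0)\le Cn^{-1}\log(2+n)$. Since $\zeta$ is nonincreasing and $E\ge0$, Lemma \ref{energy} gives
\be\label{Kbound}
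\int_0^{T'}\zeta^2\K\le C.
\ee
By Lemma \ref{finite}, there is one fixed real $g_*\in C_c^\infty$ such that, along a subsequence,
\be\label{lower}
\int_0^{T'}\zeta^2\ip{P,g_*}^2\ge C^{-1}.
\ee

\emph{Step 2: a windowed Laplace transform.} Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For a scalar or Hilbert space valued function $y$ on $[0,T']$, define
$$\G y(\tau_0,\omega):=(2\pi\sqrt n)^{-1/2}\int_0^{T'}\chi\Big(\frac{\tau-\tau_0}{\sqrt n}\Big)e^{-i\omega\tau}\zeta(\tau)y(\tau)\,d\tau.$$
By Plancherel's theorem, $\iint|\G y|^2\,d\tau_0\,d\omega=\int_0^{T'}\zeta^2|y|^2$. Put $z:=\nu(\tau_0)+i\omega$. On the support of the window, $|\nu(\tau)-\nu(\tau_0)|\le n^{-1/2}$. Integration by parts therefore gives
\be\label{ibp}
\Big\|\frac{\G(dy/d\tau)-z\G y}{1+|z|}\Big\|_{L^2(\R^2)}\le C\Big(n^{-1/2}\|\zeta y\|_{L^2}+|y(0)|+|\zeta y|(T')\Big).
\ee

Let $f:=\G P$ and $\tilde\beta:=\G\beta$. For each $(\tau_0,\omega)$, $f$ is a function of $x$. Choose a sequence $(g_k)_{k\ge1}$ dense in the real space $C_c^\infty$, and put
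$$\mathcal R_k:=\frac{|z\ip{f,g_k}+\ip{f,Lg_k'}-\tilde\beta\ip{Q',g_k}|}{1+|z|}+|\ip{f,Q}|+|\ip{f,g_0}|.$$
Apply \eqref{ibp} to $y=\ell_{g_k}(v)$, which is $O(N^{1/2})$. By Lemma \ref{mod}, \eqref{ends} and \eqref{Kbound}, we get $\iint\mathcal R_k^2\to0$ for each $k$. So there are $k_n\to\infty$ for which
$$\iint\Big(\int\psi|f|^2dx+|\tilde\beta|^2+k_n\sum_{k\le k_n}\mathcal R_k^2\Big)\,d\tau_0\,d\omega\le C.$$
On the other hand, \eqref{lower} says that $\iint|\ip{f,g_*}|^2\ge C^{-1}$. Hence there is a point $(\tau_0,\omega)$ at which $\ip{f,g_*}\ne0$ and the integrand above is at most $C|\ip{f,g_*}|^2$.

\emph{Step 3: the limit.} Divide by the value of $\ip{f,g_*}$ at that point. We obtain $f_n$, $\beta_n$ and $z_n$ with
$$\ip{f_n,g_*}=1,\qquad\int\psi^n(x/R)|f_n|^2dx+|\beta_n|^2\le C,$$
and the corresponding $\mathcal R_k$ tend to zero for each $k$. Along a subsequence, $\beta_n\to\beta_\infty$ and $f_n\rightharpoonup f_\infty$ in $L^2(\rho_1dx)$. We have $\ip{f_\infty,g_*}=1$. Since $\psi^\Lambda$ increases with $\Lambda$, weak lower semicontinuity and monotone convergence show that $f_\infty\in\mathcal O$.

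The functions $Q$ and $Lg_k'$ are $O(\ip x^{-1-s})$, so we can pass to the limit in $\mathcal R_k$. If $|z_n|\to\infty$, then $\ip{f_\infty,g_k}=0$ for all $k$, and $f_\infty=0$. Otherwise $z_n$ has a finite limit along a subsequence. Then $f_\infty$ satisfies the hypotheses of Proposition \ref{liouville}, and again $f_\infty=0$. This contradicts $\ip{f_\infty,g_*}=1$.
\end{proof}

We can now draw the conclusions. Let $\eta_0:=\|\bu(0)-\Psi_{c_\ep,\gamma_0}\|_X$ be small. The implicit function theorem gives $\|v(0)\|+|c(0)-c_\ep|\le C_\ep\eta_0$. By Proposition \ref{local} and \eqref{boot}, a bound of this form holds for all $t\ge0$. Since $\dot c$ is integrable, $c(t)$ has a limit $c_\infty$. The function $N$ is integrable and has a bounded derivative, so $N\to0$. Hence $\beta\to0$ and $\dot\gamma\to c_\infty$.

Next apply Lemma \ref{energy}(b), starting from a time $t_0$. For $t\ge t_0$,
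$$E(t)\le E(t_0)+C\int_{\tau(t_0)}^\infty N\,d\tau.$$
The integral is small when $t_0$ is large. For fixed $t_0$, $E(t_0)\to0$ as $y_0\to+\infty$. Since $c_1<(c_0+c_\ep)/2$, the $\ell^2$ norm of $v$ over the sites to the right of $(c_0+c_\ep)t/2$ tends to zero. We have proved our first main result.

\begin{theorem}\label{stable}
Suppose that Assumptions \ref{A1} and \ref{A2} hold with $s\in[1,2]$, or more generally with $s\in(1/2,2]\setminus\E$. For every sufficiently small $\ep>0$ there are $\eta_\ep,C_\ep>0$ with the following property. If
$$\eta_0:=\|\bu(0)-\Psi_{c_\ep,\gamma_0}\|_X\le\eta_\ep$$
for some $\gamma_0\in\R$, then $\bu$ exists for all $t\ge0$. There are a $C^1$ function $\gamma(t)$ and a speed $c_\infty$ such that
$$\sup_{t\ge0}\|\bu(t)-\Psi_{c_\ep,\gamma(t)}\|_X+|c_\infty-c_\ep|\le C_\ep\eta_0.$$
As $t\to\infty$, we have $\dot\gamma(t)\to c_\infty$ and
$$\|\bu(t)-\Psi_{c_\infty,\gamma(t)}\|_{\ell^2(\text{sites}\,\ge\,(c_0+c_\ep)t/2)}\to0.$$
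\end{theorem}

\section{Unstable solitary waves}
Now let $1/3<s<1/2$, $\mu=1$ and $c=c_\ep$. We use the following result of Kapitula and Stefanov \cite{KS}; see also \cite[Theorem 1.2 and Corollary 1.1]{An}. For these $s$, the operator $\partial_xL$ has an eigenvalue $z_0>0$ with an eigenfunction in $H^\infty$.

We look for a solution of the linearized lattice equations whose displacement is
\be\label{mode}
e^{\ep\delta zt/(2c)}\,Y(\ep(j-ct-\gamma_0)).
\ee
Put $\Omega(\xi):=\lambda(\ep\xi)^{1/2}\in[0,c_0]$ and $f:=Y'$. Since $\sum\A_hF_m''(a_m)\A_h=\Omega(D)^2+\delta\N_\ep'(W)$, the equation for $f$ is
$$T_\ep(z)f:=f-\m_\ep(z,D)\N_\ep'(W)f=0,$$
where
$$\m_\ep(z,\xi):=\frac{-\delta\xi^2}{\big(\frac{\delta z}{2c}-i(c-\Omega)\xi\big)\big(\frac{\delta z}{2c}-i(c+\Omega)\xi\big)}.$$
We have $c-\Omega=\delta(1+\D_\ep(\xi))/(c+\Omega)$. So for $z$ in a small closed disc about $z_0$,
$$|\m_\ep(z,\xi)|\le\frac{C|\xi|}{1+(1+\D_\ep(\xi))|\xi|}.$$
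Together with Lemma \ref{symbol}, this shows that
$$\m_\ep(z,\xi)\to\m_0(z,\xi):=\frac\xi{\xi(1+|\xi|^s)+iz}$$
uniformly in $\xi$ and $z$. By \eqref{norm}, $T_\ep(z)\to T_0(z):=1-\m_0(z,D)2Q$ in operator norm on $H^2$, uniformly on the disc.

These operators are holomorphic in $z$ and are compact perturbations of the identity. The operator $T_0(z)$ has a kernel at $z_0$ and is invertible for large positive $z$. By the analytic Fredholm theorem, we may shrink the disc so that $T_0$ is invertible on its boundary. Suppose that $T_\ep$ were invertible on the whole disc for a sequence $\ep\to0$. The maximum principle would then bound $T_\ep(z_0)^{-1}$ uniformly, which is impossible.

So for every small $\ep$ there are $z$ with $\operatorname{Re}z>0$ and a nonzero $f\in H^2$ with $T_\ep(z)f=0$. Because $\m_\ep=O(|\xi|)$, we have $f=Y'$ with $Y\in H^2$. For a suitable $\gamma_0$, \eqref{mode} gives a nonzero, exponentially growing solution in the complexification of $X$.

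We pass to nonlinear instability by Henry's argument \cite[\S5.1]{He}. Let $\T$ be the flow for time $1/c$ followed by a shift of one site to the left. It is $C^2$ near the orbit $\{\Psi_{c,\gamma}:\gamma\in\R\}$ and fixes each point of it. By \eqref{mode}, $M:=\T'(\Psi_{c,\gamma_0})$ has spectral radius $\varrho>1$.

A spectral point of modulus $\varrho$ is an approximate eigenvalue. Take the real or imaginary part of a sufficiently accurate approximate eigenvector. For each large $n$ this gives $y\in X$ with
$$\|M^ky\|\le2\varrho^k\quad(0\le k\le n+1),\qquad\|M^{n+1}y-M^ny\|\ge\tfrac14(\varrho-1)\varrho^n.$$
Let $\bu_0:=\Psi_{c,\gamma_0}+\vartheta\varrho^{-n}y$, with $\vartheta>0$ small and independent of $n$. Since $\|M^k\|\le C_\ep\varrho^{3k/2}$, the discrete Duhamel formula and induction give
$$\|\T^k\bu_0-\Psi_{c,\gamma_0}-\vartheta\varrho^{-n}M^ky\|\le C_\ep\vartheta^2\varrho^{2(k-n)},\qquad0\le k\le n+1.$$
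Hence $\|\T^{n+1}\bu_0-\T^n\bu_0\|\ge(\varrho-1)\vartheta/8$ if $\vartheta$ is small enough. The map $\T-1$ is uniformly Lipschitz near the orbit and vanishes on it. So $\T^n\bu_0$ lies at least a fixed distance from the orbit, although $\bu_0\to\Psi_{c,\gamma_0}$ as $n\to\infty$. This is our second main result.

\begin{theorem}\label{unstable}
Suppose that Assumptions \ref{A1} and \ref{A2} hold with $1/3<s<1/2$. For every sufficiently small $\ep>0$ there are $\eta_\ep>0$, $\gamma_0\in\R$ and solutions $\bu^n$ with $\bu^n(0)\to\Psi_{c_\ep,\gamma_0}$ in $X$ such that, for some times $t_n>0$,
$$\inf_{\gamma\in\R}\|\bu^n(t_n)-\Psi_{c_\ep,\gamma}\|_X\ge\eta_\ep.$$
\end{theorem}

\section{Examples}
\subsection{Finite range and next nearest neighbor lattices}
Suppose that only finitely many $\Phi_m$ are nonzero, that they are $C^5$, and that $b\ne0$. If $w_1>0$ and all $w_m\ge0$, then Theorem \ref{stable} applies with $s=2$.

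For the next nearest neighbor lattice considered in \cite{AW}, $w_1=1$ and $w_2=4g$. Assumption \ref{A2} then says exactly that $g>-1/16$. So, for $C^5$ potentials, the waves constructed there are stable throughout the range of $g$ in which they were obtained.

\subsection{Lennard-Jones}
Let $\Phi_m(r)=r^{-12}-2r^{-6}$ for all $m$, and let $0<r_*\le1$. Then $\kappa_m=O(m^{-6})$ and
$$w_m=156r_*^{-14}m^{-12}-84r_*^{-8}m^{-6}.$$
With $\zeta$ now denoting the Riemann zeta function,
$$\sum m^2w_m^-\le84(\zeta(4)-1)r_*^{-8}<72r_*^{-8}\le w_1,$$
$$b=-1092\zeta(12)r_*^{-15}+336\zeta(6)r_*^{-9}<0.$$
Theorem \ref{stable} applies with $s=2$, with no truncation of the attractive tail.

\subsection{Calogero-Moser}
Let $\Phi_m(r)=r^{-a}$ with $a>4/3$, and let $r_*=1$. Then $F_m(r)=m^{-a}((1+r)^{-a}-1+ar)$. So $\kappa_m=O(m^{-a})$ and
$$w_m=a(a+1)m^{-a},\qquad b=-\tfrac12a(a+1)(a+2)\zeta(a).$$
Both assumptions hold, with $s=\min\{a-1,2\}$. Proposition \ref{exc} and Theorems \ref{stable} and \ref{unstable} give the following.

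\begin{cor}
There is a set $\E_*\subset(3/2,2)$, with no accumulation point other than possibly $3/2$, such that the following holds for the lattice $\Phi_m(r)=r^{-a}$.
\begin{enumerate}[(i)]
\item If $a>3/2$ and $a\notin\E_*$, then the solitary waves $\Psi_{c_\ep,\gamma}$ are orbitally and asymptotically stable in the energy space for all small $\ep$, in the sense of Theorem \ref{stable}. In particular this holds for every $a\ge2$.
\item If $4/3<a<3/2$, they are orbitally unstable for all small $\ep$.
\end{enumerate}
\end{cor}

\begin{remark}
Part (i) includes the logarithmic case $a=3$, where $\delta\sim\ep^2\log(1/\ep)$. It also includes the explicit waves of \cite{IP1} for $a=2$ near the speed of sound, since these agree with the waves of \cite{IP2}. The set $\E_*=1+\E$ enters only through Proposition \ref{liouville}. A proof that $\partial_xL$ has no nonzero eigenvalue for $1/2<s<1$ would remove it. Our proof gives no lower bound for $\eta_\ep$ and does not address waves far from the speed of sound.
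\end{remark}

\end{document}
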